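\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathsf Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of the attractor tree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

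\begin{document}

\begin{abstract}
The attractor tree formula recovers rational Donaldson--Thomas invariants from
attractor invariants as a sum over plane rooted trees. It was proved by Mozgovoy,
in a version that depends on a parameter. We give a short, self-contained proof
for all central charges and all values of the parameter. The weights of the
vertices are found by solving one linear equation, and the invariance under
perturbations of the self-stability is seen by rotating monomials cyclically.
\end{abstract}

\maketitle

\section{Introduction}

Invariants that depend on a stability parameter can often be packed into a single
series that does not. Let $\cR$ be an associative $\bN^r$-graded algebra over
$\bQ$, let $S=\bN^r\setminus\{0\}$, and consider a series
$A=\sum_{\ga\in S}A(\ga)$ with $A(\ga)\in\cR_\ga$. Every central charge $\Z$
determines a factorization
\begin{equation}\label{eq:intro}
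1+A=\prod_\ell^\curvearrowright\exp\Big(\sum_{\Z(\ga)\in\ell}\bar A_\Z(\ga)\Big)
\end{equation}
over the rays $\ell$ of the upper half-plane, taken clockwise. In geometric
situations this identity comes from Harder--Narasimhan filtrations
\cite{Reineke,Joyce,KS}, and the elements $\bar A_\Z(\ga)\in\cR_\ga$ are the
rational Donaldson--Thomas (DT) invariants.

\medskip
Suppose that $\cR_\ga$ and $\cR_{\ga'}$ commute whenever $\ang{\ga,\ga'}=0$, for
some skew-symmetric form on $\bZ^r$. Then every degree $\ga$ has a preferred
stability parameter, the self-stability $\ang{-,\ga}$. The DT invariant of degree
$\ga$ at a generic perturbation of this parameter is the attractor invariant
$\bar A_*(\ga)$. The attractor tree formula writes $\bar A_\Z$ as a sum of
products of attractor invariants, indexed by plane rooted trees. It was
conjectured in \cite{AMP,MP} and proved by Mozgovoy \cite[\S3.3]{Moz}, who found a
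family of such formulas depending on $t\in\bQ$. Our aim is to give a simpler proof
of this result, stated in full as Theorem~\ref{th:main}. The flow tree formula,
conjectured in \cite{AP} and proved in \cite{AB}, is a different expansion and is
not considered here.

\medskip
The theorem rests on two identities
\begin{equation}\label{eq:two}
\bar A_\Z=g_{\Z,t}*B,\qquad \bar A_*=g_{*,t}*B,\qquad\text{where}\quad
B=(1+tA)^{-1}A.
\end{equation}
Here $g*B$ stands for $\sum g(\al_1,\dots,\al_n)B(\al_1)\cdots B(\al_n)$, and the
coefficients $g_{\Z,t}$, $g_{*,t}$ are explicit. The trees appear when $B$ is
eliminated. In \cite{Moz} the first identity is obtained from a calculus of
plethysms: one proves Reineke's solution \cite{Reineke} of the Harder--Narasimhan
recursion by inclusion--exclusion and then composes it with a geometric and a
logarithmic collection. For the second identity one needs to know that
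$\bar A_*(\ga)$ can be computed at the unperturbed self-stability. This is deduced
in \cite{Moz} from the theory of initial data for scattering diagrams
\cite{KSwall}, \cite[Theorem 1.21]{GHKK}.

We replace these steps by two direct arguments. First, a grouping of the factors
of \eqref{eq:intro} yields a series $X$ that satisfies a linear equation
$X=B+(DX)B$, where $D$ is a diagonal operator. Iterating this equation and
integrating over an auxiliary variable gives the first identity for all $t$ at
once. Second, the case $t=0$ shows that $\bar A_\Z(\ga)$ is obtained from the
degree $\ga$ part of $\log(1+A)$ by rotating each monomial so that it starts at a
lowest point of an associated closed walk on the real line. At the self-stability
all lowest points give the same product, and a small perturbation creates no new
lowest points. This gives the second identity. No result from the literature is
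used in the proof.

\medskip
The statements we prove about DT invariants, the substitution $A\mapsto B$ and the
final elimination by trees are due to \cite{Moz}. The splitting of a series into
positive, null and negative factors is standard in wall-crossing
\cite{KSwall,GHKK}. Both of our arguments adapt ideas from the theory of random
walks. The first is a form of the Wiener--Hopf method, in the algebraic version of
Baxter \cite{Baxter} and Atkinson \cite{Atkinson}; see \cite{MNT} for related
noncommutative series weighted by the signs of partial sums, and \cite{Zagier} for
an early solution of the Harder--Narasimhan recursion. The second is the cycle
lemma of Dvoretzky--Motzkin \cite{DM} and Spitzer \cite{Spitzer}. Our contribution
is to apply them to \eqref{eq:two}.

\medskip
In \S\ref{sec:col} we prove three formal identities, concerning trees,
factorizations and rotations. In \S\ref{sec:app} we apply them to DT invariants
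and attractor invariants and deduce the attractor tree formula.

\section{Collections}\label{sec:col}

\subsection{Collections and series}
Let $\cR=\bigoplus_{\ga\in\bN^r}\cR_\ga$ be a graded associative $\bQ$-algebra
with unit, and put $S=\bN^r\setminus\{0\}$ and $\fm=\prod_{\ga\in S}\cR_\ga$. We
view elements of $\fm$ as series without constant term and write $H(\ga)$ for the
degree $\ga$ component of a series $H$. For $\al\in S^n$ and $0\le k\le n$, put
\[
\al_{\le k}=\sum_{i\le k}\al_i,\qquad \al_{>k}=\sum_{i>k}\al_i,\qquad
\nn\al=\al_{\le n},\qquad H^\al=H(\al_1)\cdots H(\al_n).
\]
As in \cite{Moz}, a \emph{collection} is a map
$g\colon\bigsqcup_{n\ge1}S^n\to\bQ$. It acts on $H\in\fm$ by the finite sums
\[
(g*H)(\ga)=\sum_{\nn\al=\ga}g(\al)H^\al,\qquad \ga\in S.
\]

\subsection{Trees}\label{sec:trees}
Let $\cT(n)$ be the finite set of plane rooted trees with leaves $1,\dots,n$, from
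left to right, in which every internal vertex has at least two children. The only
tree in $\cT(1)$ is a single leaf. Denote by $V(T)$ the set of internal vertices
of $T$ and, for $n\ge2$, by $v_0\in V(T)$ its root. Given $\al\in S^n$, label the
leaf $i$ by $\al_i$ and each internal vertex by the sum of the labels of its
children. Let $\al|_{\ch v}$ be the tuple of labels of the children of $v$.

\begin{lemma}\label{lm:trees}
Let $f,g$ be collections equal to $1$ on $S$, let $B\in\fm$ and $H=g*B$. Then
$f*B=F*H$, where $F$ is equal to $1$ on $S$ and, for $\al\in S^n$ with $n\ge2$,
\[
F(\al)=\sum_{T\in\cT(n)}(f-g)(\al|_{\ch v_0})
\prod_{v\in V(T)\setminus\{v_0\}}\big(-g(\al|_{\ch v})\big).
\]
\end{lemma}

\begin{proof}
Summing over tuples $\be$ of length at least $2$ with $\nn\be=\ga$, we have
\begin{equation}\label{eq:rec}
B(\ga)=H(\ga)-\sum_\be g(\be)B^\be,\qquad
(f*B)(\ga)=H(\ga)+\sum_\be(f-g)(\be)B^\be.
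\end{equation}
A labelled tree with more than one leaf is the same as a sequence of at least two
labelled trees attached to a root. Hence the first equation gives, by induction on
the sum of the coordinates of $\ga$,
\[
B(\ga)=\sum_{n\ge1}\ \sum_{\al\in S^n,\,\nn\al=\ga}\ \sum_{T\in\cT(n)}\
\prod_{v\in V(T)}\big(-g(\al|_{\ch v})\big)\cdot H^\al.
\]
The second equation has the same right hand side, with $f-g$ in place of $-g$.
Substituting the above expansion into it, we get the same sum over trees, with the
weight $f-g$ at the root.
\end{proof}

\subsection{Factorizations}
Let $h\colon\bZ^r\to\bR$ be a linear map and $t\in\bQ$. For $\al\in S^n$, let
$n_+,n_0,n_-$ count the indices $1\le k<n$ for which $h(\al_{\le k})$ is positive,
zero and negative, respectively. With the convention $0^0=1$, define the
collection
\begin{equation}\label{eq:g}
g^h_t(\al)=t^{n_-}(t-1)^{n_+}\,\frac{t^{n_0+1}-(t-1)^{n_0+1}}{n_0+1}
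=\int_0^1t^{n_-}(t-1)^{n_+}(t-s)^{n_0}\,ds.
\end{equation}
Decompose $\fm=\fm_+\oplus\fm_0\oplus\fm_-$ according to the sign of $h$ on the
degree. Each summand is closed under products and under multiplication by $\fm_0$.
In particular, $1+\fm_+$, $1+\fm_0$ and $1+\fm_-$ are groups.

\begin{theorem}\label{th:fact}
Let $1+A=A_+A_0A_-$, where $A_\pm\in1+\fm_\pm$ and $A_0\in1+\fm_0$, and let
$B=(1+tA)^{-1}A$. Then, for all $\ga\in S$ with $h(\ga)=0$,
\[
(\log A_0)(\ga)=(g^h_t*B)(\ga).
\]
\end{theorem}

\begin{proof}
Replace $\cR$ by $\cR[s]$, where $s$ is a central variable of degree $0$. Let $D$
be the operator that multiplies $\fm_+$, $\fm_0$, $\fm_-$ by $t-1$, $t-s$, $t$,
respectively. Put $a=A_0-1$ and
\[
Y=A_+^{-1}A=A_0A_--A_+^{-1}=(1-A_+^{-1})+a+A_0(A_--1).
\]
The three terms on the right lie in $\fm_+$, $\fm_0$, $\fm_-$, so
$DY=tY-(1-A_+^{-1})-sa$. Multiplying $A=(1+tA)B$ by $A_+^{-1}$ on the left, we get
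\[
Y=(A_+^{-1}+tY)B=(1+sa+DY)B.
\]
Left multiplication by $(1+sa)^{-1}$ preserves the three summands of $\fm$, hence
commutes with $D$. Thus $X=(1+sa)^{-1}Y$ satisfies $X=B+(DX)B$, and iteration
gives
\[
X=B+(DB)B+\big(D((DB)B)\big)B+\cdots.
\]
In this sum the monomial $B^\al$, for $\al\in S^n$, is multiplied by the
eigenvalues of $D$ in the degrees $\al_{\le1},\dots,\al_{\le n-1}$. On the other
hand, the component of $X$ in $\fm_0$ is $(1+sa)^{-1}a$. Therefore, if $h(\ga)=0$,
\begin{equation}\label{eq:X}
\big((1+sa)^{-1}a\big)(\ga)=\sum_{\nn\al=\ga}t^{n_-}(t-1)^{n_+}(t-s)^{n_0}B^\al.
\end{equation}
Both sides are polynomials in $s$. It remains to integrate over $[0,1]$, using
\eqref{eq:g} and $\int_0^1(1+sa)^{-1}a\,ds=\log(1+a)$.
\end{proof}

\subsection{Rotations}
Let $\al\in S^n$ satisfy $h(\nn\al)=0$. The numbers $y_k=h(\al_{\le k})$, for
$0\le k<n$, form a closed walk on the real line. Let
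$M_h(\al)\subset\{0,\dots,n-1\}$ be the set of indices at which $y_k$ is minimal,
and put
\[
\tau^k\al=(\al_{k+1},\dots,\al_n,\al_1,\dots,\al_k).
\]

\begin{lemma}\label{lm:rot}
For all $A\in\fm$ and all $\ga\in S$ with $h(\ga)=0$,
\begin{equation}\label{eq:rot}
(g^h_0*A)(\ga)=\sum_{n\ge1}\frac{(-1)^{n-1}}n\sum_{\al\in S^n,\,\nn\al=\ga}
\Bigg(\frac1{|M_h(\al)|}\sum_{k\in M_h(\al)}A^{\tau^k\al}\Bigg).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:g}, the value of $g^h_0$ on an $n$-tuple is $(-1)^{n-1}/(n_0+1)$ if
$n_-=0$, and is zero otherwise. The values of $h$ on the $n-1$ proper partial sums
of $\tau^k\al$ are $y_j-y_k$, for $j\ne k$. So $g^h_0(\tau^k\al)$ is equal to
$(-1)^{n-1}/|M_h(\al)|$ if $k\in M_h(\al)$, and to zero otherwise. Since $\tau^k$
permutes the $n$-tuples with sum $\ga$, we may replace each term $g^h_0(\al)A^\al$
on the left by $\frac1n\sum_{k=0}^{n-1}g^h_0(\tau^k\al)A^{\tau^k\al}$. This gives
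\eqref{eq:rot}.
\end{proof}

\section{Applications to DT invariants}\label{sec:app}

\subsection{DT invariants}
From now on we fix $A\in\fm$. A \emph{central charge} is a linear map
$\Z\colon\bZ^r\to\bC$ such that $\Z(\be)\ne0$ and $0<\Arg\Z(\be)\le\pi$ for all
$\be\in S$. We write $\be>_\Z\be'$ if $\Arg\Z(\be)>\Arg\Z(\be')$. The equations
\[
A(\ga)=\sum_{\nn\al=\ga,\ \al_1>_\Z\dots>_\Z\al_n}A_\Z(\al_1)\cdots A_\Z(\al_n),
\qquad\ga\in S,
\]
determine a series $A_\Z\in\fm$ recursively. They say that
\begin{equation}\label{eq:wc}
1+A=\prod_\ell^\curvearrowright A_{\Z,\ell},\qquad
A_{\Z,\ell}=1+\sum_{\Z(\ga)\in\ell}A_\Z(\ga),
\end{equation}
with the rays $\ell$ ordered by decreasing argument. The \emph{rational DT
invariants} are
\[
\bar A_\Z(\ga)=(\log A_{\Z,\ell})(\ga),\qquad \Z(\ga)\in\ell.
\]
Expanding the logarithm, one sees that this is the definition of
\cite[\S3.1]{Moz}, whether or not $\Z$ is generic.

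Let $g_{\Z,t}$ be the collection given by the expression in \eqref{eq:g}, where
now $n_+,n_0,n_-$ count the indices $1\le k<n$ for which
$\Arg\Z(\al_{\le k})-\Arg\Z(\al_{>k})$ is positive, zero and negative. For
$\ga\in S$, consider the linear map
\[
h_{\Z,\ga}(\be)=\Imm\big(\Z(\be)\overline{\Z(\ga)}\big).
\]
It vanishes at $\ga$, and its sign at $\be\in S$ is that of
$\Arg\Z(\be)-\Arg\Z(\ga)$. If $\nn\al=\ga$, then
$h_{\Z,\ga}(\al_{\le k})=\Imm\big(\Z(\al_{\le k})\overline{\Z(\al_{>k})}\big)$.
Hence
\begin{equation}\label{eq:gZ}
g_{\Z,t}(\al)=g^h_t(\al)\qquad\text{for } h=h_{\Z,\ga},\ \nn\al=\ga.
\end{equation}

\begin{theorem}\label{th:DT}
For every central charge $\Z$ and every $t\in\bQ$, we have
$\bar A_\Z=g_{\Z,t}*B$, where $B=(1+tA)^{-1}A$.
\end{theorem}

\begin{proof}
Fix $\ga\in S$, and let $\ell$ be the ray through $\Z(\ga)$. In \eqref{eq:wc}, let
$A_+$ be the product of the factors before $A_0=A_{\Z,\ell}$, and $A_-$ the
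product of those after it. Now apply Theorem~\ref{th:fact} with $h=h_{\Z,\ga}$ and
use \eqref{eq:gZ}.
\end{proof}

\begin{remark}
Setting $s=t=0$ in \eqref{eq:X}, instead of integrating, one recovers Reineke's
formula \cite[Theorem 5.1]{Reineke} for $A_\Z$ in terms of $A$.
\end{remark}

\subsection{Attractor invariants}
Let $\ang{-,-}$ be a skew-symmetric form on $\bZ^r$ such that
\begin{equation}\label{eq:comm}
\ang{\be,\be'}=0\quad\Longrightarrow\quad[\cR_\be,\cR_{\be'}]=0.
\end{equation}
Put $\rho(\be)=\sum_i\be_i$. The \emph{self-stability} of $\ga\in S$ is the
central charge $\Z_\ga=-\ang{-,\ga}+\mathbf i\rho$. It satisfies
\begin{equation}\label{eq:self}
h_{\Z_\ga,\ga}(\be)=\rho(\ga)\ang{\be,\ga}=\rho(\ga)\ang{\be,\ga-\be}.
\end{equation}
The \emph{attractor invariant} is $\bar A_*(\ga)=\bar A_\Z(\ga)$, where
$\Z=-\theta+\mathbf i\rho$ and $\theta$ is a sufficiently small generic
perturbation of $\ang{-,\ga}$. The next result shows in particular that the choice
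of $\theta$ does not matter.

\begin{theorem}\label{th:attr}
Let $\ga\in S$. Then $\bar A_\Z(\ga)=\bar A_{\Z_\ga}(\ga)$ for all central charges
$\Z$ sufficiently close to $\Z_\ga$. In particular,
$\bar A_*(\ga)=\bar A_{\Z_\ga}(\ga)$.
\end{theorem}

\begin{proof}
Put $h=h_{\Z_\ga,\ga}$ and $h'=h_{\Z,\ga}$. By Theorem~\ref{th:DT} with $t=0$ and
by \eqref{eq:gZ}, the two invariants are given by \eqref{eq:rot}, for $h'$ and for
$h$. We claim that the averages in parentheses agree for each $\al$ with
$\nn\al=\ga$.

There are finitely many such $\al$, and strict inequalities between the numbers
$h(\al_{\le k})$ survive a small change of $h$. So $M_{h'}(\al)\subset M_h(\al)$
for all of them, once $\Z$ is close to $\Z_\ga$. It is therefore enough to show
that $A^{\tau^k\al}$ is the same for all $k\in M_h(\al)$.

Let $j<k$ belong to $M_h(\al)$, and put $\be=\al_{j+1}+\dots+\al_k$. Then
$h(\be)=0$, so $\ang{\be,\ga-\be}=0$ by \eqref{eq:self}. We have
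$A^{\tau^j\al}=xy$ and $A^{\tau^k\al}=yx$, where
$x=A(\al_{j+1})\cdots A(\al_k)\in\cR_\be$ and $y\in\cR_{\ga-\be}$. These products
are equal by \eqref{eq:comm}.
\end{proof}

\subsection{The attractor tree formula}
Let $g_{*,t}$ be the collection given by the expression in \eqref{eq:g}, where
$n_+,n_0,n_-$ count the indices $1\le k<n$ for which
$\ang{\al_{\le k},\al_{>k}}$ is positive, zero and negative.

\begin{theorem}[Attractor tree formula, {\cite[\S3.3]{Moz}}]\label{th:main}
Assume \eqref{eq:comm}. For every central charge $\Z$, every $t\in\bQ$ and every
$\ga\in S$,
\[
\bar A_\Z(\ga)=\sum_{n\ge1}\ \sum_{\al\in S^n,\,\nn\al=\ga}
F_{\Z,t}(\al)\,\bar A_*(\al_1)\cdots\bar A_*(\al_n),
\]
where $F_{\Z,t}(\al)=1$ for $n=1$ and, for $n\ge2$, in the notation of
\S\ref{sec:trees},
\[
F_{\Z,t}(\al)=\sum_{T\in\cT(n)}(-1)^{|V(T)|-1}
\big(g_{\Z,t}(\al|_{\ch v_0})-g_{*,t}(\al|_{\ch v_0})\big)
\prod_{v\in V(T)\setminus\{v_0\}}g_{*,t}(\al|_{\ch v}).
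\]
\end{theorem}

\begin{proof}
Let $B=(1+tA)^{-1}A$. By \eqref{eq:gZ} and \eqref{eq:self}, the collections
$g_{*,t}$ and $g_{\Z_\ga,t}$ agree on tuples with sum $\ga$. So
Theorems~\ref{th:attr} and~\ref{th:DT} give
\[
\bar A_*(\ga)=\bar A_{\Z_\ga}(\ga)=(g_{\Z_\ga,t}*B)(\ga)=(g_{*,t}*B)(\ga)
\]
for all $\ga\in S$. Thus $\bar A_*=g_{*,t}*B$, while $\bar A_\Z=g_{\Z,t}*B$ by
Theorem~\ref{th:DT}. Both collections are equal to $1$ on $S$, and the formula
follows from Lemma~\ref{lm:trees} with $f=g_{\Z,t}$ and $g=g_{*,t}$.
\end{proof}

\begin{remark}
The case $t=0$ is the first of the two attractor tree formulas in
\cite[\S3.3]{Moz}. For $t=\frac12$ the weight \eqref{eq:g} becomes
$(-1)^{n_+}2^{-n}\big(1+(-1)^{n_0}\big)/(n_0+1)$, and one obtains the formula
conjectured in \cite{AMP,MP}.
\end{remark}

\end{document}
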